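\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bulk}{\mathrm{bulk}}
\newcommand{\wall}{\mathrm{wall}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
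\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The sharp growth rate of the smooth Ponomarenko dynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinematic dynamo driven by a helical flow $u=r\Omega(r)\hat\theta+U(r)\hat z$ with resistivity $\eps\to0$, in the whole space or in a cylindrical domain with perfectly conducting walls. For every $C^2$ profile with $U'=o(r)$ at infinity, we prove that the largest growth rate over all Fourier modes of the infinite cylinder is $(\gamma_\star+o(1))\eps^{1/3}$, where $\gamma_\star$ is given by a local formula. The same holds in the periodic cylinder if $U'/\Omega'$ is nowhere locally constant, and an example shows that this proviso is needed. In the absence of walls, $\gamma_\star$ is the constant predicted by Gilbert, and his geometric condition is necessary and sufficient for $\gamma_\star>0$. Walls carry a further family of modes, which can grow faster and can exist when Gilbert's condition fails at every radius. In an annulus we prove a matching anti-dynamo theorem.
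\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A weak magnetic field $B$ in an incompressible conducting fluid, with velocity $u$ and resistivity $\eps>0$, obeys the kinematic dynamo equations
\begin{equation}\label{eq:dynamo}
\partial_tB+(u\cdot\nabla)B-(B\cdot\nabla)u=\eps\Delta B,\qquad \operatorname{div}B=0.
\end{equation}
We pose them in the \emph{periodic cylinder} $\M\times\T$ or in the \emph{infinite cylinder} $\M\times\R$. Here $\T=\R/2\pi\Z$, and $\M\subseteq\R^2$ is the plane, a disc, an annulus or the exterior of a disc. Any boundary is a perfect conductor:
\begin{equation}\label{eq:BC}
B\cdot\hat n=0,\qquad(\nabla\times B)\times\hat n=0.
\end{equation}
The flow is a dynamo if some solution grows exponentially. It is called fast or slow according to whether the growth rate stays away from zero or vanishes as $\eps\to0$, see \cite{CG}. Autonomous fast dynamos on $\T^3$ have recently been constructed, with Lipschitz regularity in \cite{Niebel} and with smooth velocity in \cite{CZSV}.

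The standard slow dynamo is the smooth version of Ponomarenko's flow \cite{Pon},
\begin{equation}\label{eq:flow}
u=r\Omega(r)\hat\theta+U(r)\hat z.
\end{equation}
Formal expansions for it are due to Gilbert \cite{Gil} and to Ruzmaikin, Sokoloff and Shukurov \cite{RSS}. Gilbert predicted that the largest growth rate is of order $\eps^{1/3}$, attained by modes that concentrate at a radius where
\begin{equation}\label{eq:gilbert}
r\left|\frac{\mathrm d}{\mathrm dr}\log\left|\frac{\Omega'}{U'}\right|\right|<4.
\end{equation}
G\'erard-Varet and Rousset \cite{GVR} proved finite-time instability for related flows, with bounds consistent with this rate. The first construction of the growing modes themselves is due to Navarro-Fern\'andez and Villringer \cite{NV}, who applied it to nonlinear instability in \cite{NV2}. They assume \eqref{eq:gilbert} at a radius $r_0$, together with $C^3$ regularity and global conditions on the transport term. In particular, that term must have only finitely many zeros besides $r_0$, all of them simple.

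The result of \cite{NV} bounds the growth rate from below. It leaves open whether these modes are the fastest, whether \eqref{eq:gilbert} is necessary, and whether the conditions on the zeros are needed. We answer these three questions.

\subsection{Preliminaries and main results}

Write $\M=\{|x|\in\cI\}$, where $\cI=[p,q]$ or $\cI=[p,\infty)$ with $p\ge0$. The \emph{walls} are the nonzero endpoints of $\cI$, and they form the set $\partial\cI$. Let $\K=\Z$ in the periodic cylinder and $\K=\R$ in the infinite one. A \emph{growing mode} is a nonzero solution of \eqref{eq:dynamo}--\eqref{eq:BC} of the form
\[
B=\big(b_r\hat r+b_\theta\hat\theta+b_z\hat z\big)\e^{\lambda t+i(m\theta+kz)},\qquad b\in L^2(\cI,r\dd r),\quad m\in\Z,\quad k\in\K,\quad\Re\lambda>0.
\]
For such fields \eqref{eq:BC} reads $b_r=(rb_\theta)'=b_z'=0$ on $\partial\cI$. Our object of study is
\[
\gamma_\eps=\sup\{\Re\lambda:\ \lambda\text{ belongs to a growing mode}\},
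\]
with $\gamma_\eps=0$ if there is no such mode. In a bounded periodic cylinder the evolution is a compact analytic semigroup, so $\gamma_\eps$ is also the positive part of its $L^2$ growth bound. Throughout we assume:
\begin{itemize}
\item[\textbf{H}] $\Omega,U\in C^2(\cI)$. If $p=0$, then $\Omega'(0)=U'(0)=0$. If $\cI$ is unbounded, then $U'(r)/r\to0$ as $r\to\infty$.
\end{itemize}
The condition at the axis says that $\Omega$ and $U$ are $C^2$ functions on $\M$. The condition at infinity holds for every Lipschitz flow. Under \textbf{H}, the function $Q=U'/r$ is continuous and bounded on $\cI$.

On the set $\cR=\{r\in\cI:\Omega'(r)U'(r)\neq0\}$ we call $U'/\Omega'$ the \emph{pitch}, and we define
\[
S=\frac{|\Omega'U'|}{\sqrt{(r\Omega')^2+(U')^2}},\qquad\Theta=r\frac{\mathrm d}{\mathrm dr}\log\left|\frac{U'}{\Omega'}\right|.
\]
Thus \eqref{eq:gilbert} says $|\Theta|<4$. We shall use repeatedly that
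\begin{equation}\label{eq:opt}
\sup_{\kappa>0}\big(A\kappa^{1/2}-\kappa^2\big)=c_\star A_+^{4/3},\qquad c_\star=3\cdot4^{-4/3}.
\end{equation}
Optimising Gilbert's formula over the radius and the wavenumber gives
\[
\gamma_\bulk=c_\star\sup_{r\in\cR}S(r)^{2/3}\Big(1-\tfrac12|\Theta(r)|^{1/2}\Big)_+^{4/3},
\]
which we take to be $0$ if $\cR$ is empty.

The walls are governed by a different operator. For $\eta,\Theta\in\R$ set
\[
\cW_{\eta,\Theta}=\partial_y^2-i\Big(\eta|y|+\tfrac12\Theta y^2\Big)+(1+i)\sgn y,\qquad y\in\R.
\]
Let $\Lambda(\eta,\Theta)$ be the supremum of $\Re\zeta$ over those $\zeta$ for which $\cW_{\eta,\Theta}f=\zeta f$ has a bounded nonzero $C^1$ solution. Let $\Lambda_\star(\Theta)=\sup_\eta\Lambda(\eta,\Theta)$. For a wall $w\in\cR$, let $G_w$ be the closure of $\Z\Omega'(w)+\K U'(w)$, and put
\[
\gamma_\wall(w)=\sup_{\kappa>0,\ \xi\in G_w}\Big[(\kappa S)^{1/2}\Lambda\big(\xi(\kappa S)^{-3/4},\Theta\big)-\kappa^2\Big],
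\]
with $S$ and $\Theta$ evaluated at $w$. If $\K=\R$, or if the pitch at $w$ is irrational, then $G_w=\R$ and
\[
\gamma_\wall(w)=c_\star S(w)^{2/3}\Lambda_\star(\Theta(w))_+^{4/3}.
\]
Finally, $\gamma_\star$ is the largest of $\gamma_\bulk$ and the numbers $\gamma_\wall(w)$, $w\in\partial\cI\cap\cR$.

\subsubsection{Main results}

\begin{theorem}[Sharp growth rate]\label{thm:sharp}
Assume \textbf{H}. Then $\gamma_\eps\le\frac34\|Q\|_\infty^{2/3}\eps^{1/3}$ for all $\eps>0$, and $\limsup_{\eps\to0}\eps^{-1/3}\gamma_\eps\le\gamma_\star$. In the infinite cylinder,
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\eps^{-1/3}\gamma_\eps=\gamma_\star.
\end{equation}
In the periodic cylinder, \eqref{eq:limit} holds provided that the pitch is not constant on any open subinterval of $\cR$.
\end{theorem}

The proviso cannot be dropped.

\begin{proposition}\label{prop:gauss}
If $\M=\R^2$ and $\Omega=U=\e^{-r^2}$, then $\limsup_{\eps\to0}\eps^{-1/3}\gamma_\eps<\gamma_\star$ in the periodic cylinder.
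\end{proposition}

The next theorem shows that the existence of Gilbert's modes is a local matter. It needs no condition on the other zeros of the transport term, and it covers every unstable Hermite level.

\begin{theorem}[Growing modes]\label{thm:modes}
Assume \textbf{H}. Let $r_0\in\cR$ be an interior point of $\cI$ with $\Theta(r_0)\ne0$. Let $(M,K)\neq(0,0)$ be such that $\phi=M\Omega+KU$ satisfies $\phi'(r_0)=0$. For an integer $j\geq0$, put
\[
\sigma=\sqrt{2iKQ(r_0)},\qquad c_2=\tfrac i2\phi''(r_0),\qquad\mu_j=\sigma-(2j+1)c_2^{1/2}-\frac{M^2}{r_0^2}-K^2,
\]
and suppose that $\Re\mu_j>0$. Let $(m,k)\in\Z\times\K$ depend on $\eps$ in any way such that $\eps^{1/3}(m,k)\to(M,K)$. Then for all small $\eps$ there is a growing mode with
\[
\lambda=-i(m\Omega+kU)(r_\eps)+\eps^{1/3}\big(\mu_j+o(1)\big),
\]
where $r_\eps\to r_0$ is the critical point of $m\Omega+kU$ near $r_0$.

If moreover $r_0$ is the only nonzero point of $\cI$ where $\phi=\phi(r_0)$ and $\phi'=0$, then after normalisation, uniformly on $\cI$,
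\[
\big(\eps^{-1/3}rb_r,\,b_z\big)=\big(2iK/\sigma,\,1\big)H_j(c_2^{1/4}x)\e^{-c_2^{1/2}x^2/2}+o(1),\qquad x=\eps^{-1/3}(r-r_\eps).
\]
Here $H_j$ is the Hermite polynomial of degree $j$.
\end{theorem}

For $j=0$, $\Re\mu_0$ is the rate in \cite[Theorem 1.1]{NV}. Conversely, if both the bulk and the walls are strictly stable, there is no dynamo at any rate.

\begin{theorem}[Anti-dynamo theorem]\label{thm:anti}
Let $\cI=[p,q]$ with $p>0$, and let $\Omega,U\in C^2(\cI)$. Suppose that
\[
r|\Omega'U''-\Omega''U'|>4|\Omega'U'|\quad\text{on }\cI,
\]
and that $\Lambda_\star(\Theta(w))<0$ at each wall $w\in\cR$. Then, in either cylinder, there is no growing mode for sufficiently small $\eps$.
\end{theorem}

On $\cR$ the displayed condition is $|\Theta|>4$. For an annulus in the infinite cylinder, Theorems \ref{thm:sharp} and \ref{thm:anti} therefore decide whether $u$ is a dynamo for small $\eps$, apart from cases of equality. The wall condition in Theorem \ref{thm:anti} is not redundant, by the following result.

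\begin{proposition}\label{prop:wall}
We have $\Lambda_\star\le1$, and $\Lambda_\star(\Theta)>1-\frac12|\Theta|^{1/2}$ for every $\Theta\neq0$. Moreover, $\Lambda_\star>0$ in a neighbourhood of $\Theta=\pm4$, and $\Lambda_\star(\Theta)<0$ for all large $|\Theta|$.
\end{proposition}

\begin{example}
The following statements hold in the infinite cylinder. They also hold in the periodic one if the pitch is nowhere locally constant and is irrational at any inner wall.
\begin{enumerate}
\item If $\M=\R^2$, then $\liminf\eps^{-1/3}\gamma_\eps>0$ if and only if \eqref{eq:gilbert} holds somewhere in $\cR$.
\item If $p=0$ and $\Omega''(0)U''(0)\ne0$, then $\Theta\to0$ at the axis. Every such flow is a dynamo with $\gamma_\eps\sim\gamma_\star\eps^{1/3}$ and $\gamma_\star>0$.
\item For the Taylor--Couette flow $\Omega=a_1r^{-2}+a_3$, $U=a_2\log r+a_4$, with $a_1a_2\ne0$ and $p>0$, we have $\Theta\equiv2$ and $S$ is decreasing. Hence $\gamma_\star=c_\star S(p)^{2/3}\Lambda_\star(2)^{4/3}>\gamma_\bulk$. The fastest modes sit at the inner wall and outgrow all of Gilbert's modes.
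\item For $\Omega=r$, $U=r^{1+d}$ in an annulus, $\Theta\equiv d$. If $d$ is slightly larger than $4$, this is a dynamo of rate $\eps^{1/3}$, although \eqref{eq:gilbert} fails everywhere. If $d$ is large, it is not a dynamo for small $\eps$.
\end{enumerate}
\end{example}

\begin{remark}
Some profiles admitted in \cite{NV} do not satisfy \textbf{H}, namely those with $U'/r\not\to0$ at infinity or with a corner at the axis. Under its hypotheses, \cite{NV} also gives a weighted power-law bound for the error in the eigenfunction, which we do not reproduce. We have no closed formula for $\Lambda_\star$.
\end{remark}

\subsection*{Notation}
Complex roots are principal, and $\Delta_r=\partial_r^2+r^{-1}\partial_r$. The constants $c,C>0$ may change from line to line and never depend on $\eps$. We pass to subsequences without relabelling, and we often omit the index of a sequence.

\section{Strategy}

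The proofs have four ingredients.
\begin{enumerate}
\item The scalars $rB_r$ and $B_z$ solve a closed system to which the maximum principle applies (Section \ref{s:equations}).
\item We magnify a growing mode around a maximum point and obtain a bounded solution of a model problem. This gives all the upper bounds (Section \ref{s:upper}).
\item Put $h=\eps^{1/3}$. Away from eigenvalues, a Fredholm determinant bounds the resolvent by $\e^{C/h}$, whatever the transport term is. A local mode solves the global problem up to an error $\e^{-c/h^2}$. Comparing the two produces a true eigenvalue (Section \ref{s:modes}).
\item Where the pitch is constant there is no such local mode. There we compute the limit of the determinant and apply Fourier inversion in a small detuning of $k$ (Section \ref{s:pitch}).
\end{enumerate}

\subsection{Comparison with existing literature}

The scaling and the bulk model are those of \cite{Gil,RSS}. It is already noted in \cite{RSS} that constant pitch leads to asymptotics of a different, WKB, type. In \cite{NV} the resolvent is assembled from local Green's functions, with a separate model at each zero of the transport term. Step (3) avoids these models. It adapts the passage from quasimodes to resonances of Tang and Zworski \cite{TZ}.

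The use of $x\cdot B$ as an unknown goes back at least to Backus \cite{Backus}. For scalar operators $-h^2\Delta+iV$, the reduction of the edge of the spectrum to local models is developed in \cite{Almog,AH,ABM}. Forcing spectrum by means of traces, as in step (4), is familiar from the theory of resonances \cite{Sj}. The order $\eps^{1/3}$ of the upper bound is expected from \cite{Gil,GVR} and \cite[Section 3]{NV}. To our knowledge, the exact constant, the wall modes and the converse theorem are new.

\section{Analysis of the equations}\label{s:equations}

\subsection{Reduction to two scalars}

Let $x_\perp$ be the horizontal position vector, so that $rB_r=x_\perp\cdot B$. Since $x_\perp\cdot u=0$, we have $x_\perp\cdot(u\cdot\nabla B-B\cdot\nabla u)=u\cdot\nabla(rB_r)$. Since $\operatorname{div}B=0$, we have $x_\perp\cdot\Delta B=\Delta(rB_r)+2\partial_zB_z$. Hence \eqref{eq:dynamo} implies
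\begin{equation}\label{eq:scalars}
(\partial_t+u\cdot\nabla-\eps\Delta)(rB_r)=2\eps\,\partial_zB_z,\qquad(\partial_t+u\cdot\nabla-\eps\Delta)B_z=Q\,rB_r.
\end{equation}
Given a length $h>0$, put
\[
(M,K)=\frac{h^4}{\eps}(m,k),\qquad\rho=\frac{\eps}{h^3},\qquad\mu=\frac{h^2}\eps\lambda,\qquad v=\Big(\frac{h^2}\eps rb_r,\ b_z\Big),
\]
and
\[
\phi=M\Omega+KU,\qquad\kappa(r)^2=\frac{M^2}{r^2}+K^2,\qquad\sC(r)=\begin{pmatrix}0&2iK\\Q(r)&0\end{pmatrix}.
\]
For a mode, \eqref{eq:scalars} becomes
\begin{equation}\label{eq:main}
\mu v=h^2\Delta_rv-\rho^2\kappa^2v-ih^{-2}\phi v+\sC v,\qquad v_1=v_2'=0\ \text{ on }\partial\cI.
\end{equation}
Except in the proof of Theorem \ref{thm:anti}, we take $h=\eps^{1/3}$, so that $\rho=1$, $(M,K)=h(m,k)$ and $\lambda=h\mu$. We call a solution \emph{admissible} if $v\e^{im\theta}\in H^1_\loc(\M)$ and $v/(1+r)\in L^2(r\dd r)$.

\begin{lemma}\label{lem:max}
Let $m\ne0$ and $\Re\mu>0$, and let $v\ne0$ be an admissible solution of \eqref{eq:main}. Then $v$ vanishes at the axis and decays exponentially at infinity. If $|v_j|$ is maximal at $r_j>0$, then
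\begin{equation}\label{eq:max}
\big(\Re\mu+\rho^2\kappa(r_1)^2\big)\|v_1\|_\infty\le2|K|\|v_2\|_\infty,\qquad
\big(\Re\mu+\rho^2\kappa(r_2)^2\big)\|v_2\|_\infty\le|Q(r_2)|\|v_1\|_\infty.
\end{equation}
In particular, neither component vanishes identically.
\end{lemma}

\begin{proof}
By elliptic regularity $v\e^{im\theta}$ is $C^1$, so it vanishes at the axis, and $v$ is $C^2$ for $r>0$. Let $y=|v_1|+A|v_2|$ with $A=1+4|K|/\Re\mu$. Kato's inequality gives, in the sense of distributions,
\begin{equation}\label{eq:sub}
h^2\Delta_ry\ge\tfrac12(\Re\mu)\,y\qquad\text{wherever}\quad A|Q|\le\tfrac12\Re\mu+\rho^2M^2r^{-2}.
\end{equation}
This includes all large $r$. On $[R,R']$, compare $y$ with a combination of the two modified Bessel functions that solve the corresponding equality. Letting $R'\to\infty$ along a sequence on which $y(R')$ grows at most polynomially, we obtain exponential decay.

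At a positive maximum of $|v_j|^2$ we have $\Re(\bar v_j\Delta_rv_j)\le0$. This is also true at a wall, where necessarily $j=2$ and $v_2'=0$. Multiplying the $j$-th equation by $\bar v_j$ and taking the real part at $r_j$ gives \eqref{eq:max}.
\end{proof}

\begin{lemma}\label{lem:equiv}
Every growing mode has $m\ne0$ and gives a nonzero admissible solution of \eqref{eq:main}. Conversely, every nonzero admissible solution with $m\neq0$ and $\Re\mu>0$ comes from a growing mode.
\end{lemma}

\begin{proof}
The first claim is Cowling's theorem \cite{Cow}. If $m=0$, then $f=b_r$ solves
\[
(\lambda+\eps k^2+ikU)f=\eps\big(r^{-1}(rf)'\big)'.
\]
Testing with $r\bar f$, cut off at infinity, gives $b_r=0$. Then $b_\theta$ solves the same equation and $b_z$ solves the advection-diffusion equation, so both vanish too. If $m\ne0$, write $a=rb_r$. The constraint $\operatorname{div}B=0$ reads
\begin{equation}\label{eq:btheta}
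b_\theta=\frac im\,(a'+ikrb_z),
\end{equation}
so $v\neq0$. Admissibility follows from elliptic regularity and $b\in L^2$.

Conversely, given $v$, define $b_\theta$ by \eqref{eq:btheta}. For $r>0$, the residual $\lambda B-\nabla\times(u\times B)-\eps\Delta B$ is divergence free, and its radial and vertical components vanish by \eqref{eq:scalars}. As $m\ne0$, its azimuthal component vanishes too. Since $a\e^{im\theta}$ is $C^1$ and zero on the axis, $B$ is bounded there, so the singularity on the axis is removable.

At a wall, $a=0$, and the first equation in \eqref{eq:scalars} gives $(ra')'+2ikrb_z=0$. Together with $b_z'=0$, this gives $(rb_\theta)'=0$. Finally, $b\in L^2$ by the exponential decay of $v$ and the energy estimate for $a'$.
\end{proof}

\subsection{The limiting operators}

\begin{lemma}\label{lem:scalar}
Let $f\ne0$ be a bounded solution of $\Delta f-iWf=\zeta f$, where $W$ is a real polynomial. The domain is $\R$, or $\R^2$, or a half-line with a Dirichlet or Neumann condition.
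\begin{enumerate}
\item In dimension one, $\Re\zeta\le0$.
\item If $W$ is quadratic with definite leading part, then $\nabla f$ and $|x|f$ are in $L^2$, and $\Re\zeta<0$.
\item If $iW=c_2|x|^2\not\equiv0$ on $\R^d$, then $\zeta=-(2j+d)c_2^{1/2}$ for an integer $j\ge0$. For $d=1$, $f$ is a multiple of $H_j(c_2^{1/4}x)\e^{-c_2^{1/2}x^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $|f|$ evenly if necessary. Then $|f|''\ge(\Re\zeta)|f|$, and a bounded convex function on $\R$ is constant.

For (2), test with $\chi_R^2\bar f$, where $\chi_R$ is a cut-off at scale $R$, and combine the real and imaginary parts. This gives
\[
\int\chi_R^2\big(|\nabla f|^2+(c|x|^2-C)|f|^2\big)\le C\int|\nabla\chi_R|^2|f|^2\le C.
\]
Hence $\nabla f,|x|f\in L^2$, and $\Re\zeta\,\|f\|^2=-\|\nabla f\|^2<0$.

Given (2), statement (3) is the known spectrum of the complex harmonic oscillator, see \cite{Davies}.
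\end{proof}

Fix $r_0>0$ with $\phi'(r_0)=0$, and fix $\xi\in\R$. The model at $r_0$ is
\begin{equation}\label{eq:model}
\cA=\partial_x^2-i\Big(\xi x+\tfrac12\phi''(r_0)x^2\Big)+\sC(r_0),
\end{equation}
either on $\R$, or on $[0,\infty)$ with $v_1(0)=v_2'(0)=0$. By an eigenvalue of $\cA$ or of $\cW_{\eta,\Theta}$ we mean a number for which there is a bounded nonzero solution. In the next lemma all coefficients are evaluated at $r_0$.

\begin{lemma}\label{lem:model}
Let $s=|KQ|^{1/2}$.
\begin{enumerate}
\item If $s=0$ and $\phi''\ne0$, then all eigenvalues of $\cA$ have negative real part.
\item If $s>0$, then $r_0\in\cR$, $s^2=\kappa S$ and $\phi''=KQ\Theta$. On $\R$, every eigenvalue satisfies $\Re\zeta\le s(1-\frac12|\Theta|^{1/2})$.
\item If $KQ>0$, the eigenvalues on $[0,\infty)$ are $s$ times those of $\cW_{\eta,\Theta}$, where $\eta=\xi s^{-3/2}$. The case $KQ<0$ reduces to this one by complex conjugation, which changes the signs of $M$, $K$ and $\xi$.
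\end{enumerate}
\end{lemma}

\begin{proof}
If $s=0$, the system is triangular, and Lemma \ref{lem:scalar}(2) applies to one of its components.

If $s>0$, then $M\Omega'=-KU'\ne0$, and the identities in (2) follow by substitution. Put $\sigma=\sqrt{2iKQ}$, so that $\Re\sigma=s$. The functions $f_\pm=v_2\pm\frac{\sigma}{2iK}v_1$ solve
\[
f_\pm''-i\Big(\xi x+\tfrac12\phi''x^2\Big)f_\pm\pm\sigma f_\pm=\zeta f_\pm.
\]
On $\R$, apply Lemma \ref{lem:scalar}(1) if $\Theta=0$. Otherwise complete the square and apply Lemma \ref{lem:scalar}(3), noting that $\Re c_2^{1/2}=\frac12|\phi''|^{1/2}=\frac s2|\Theta|^{1/2}$.

On the half-line, the boundary conditions are $f_+(0)=f_-(0)$ and $f_+'(0)=-f_-'(0)$. They say exactly that the function equal to $f_+(x)$ for $x>0$ and to $f_-(-x)$ for $x<0$ is $C^1$. When $KQ>0$ we have $\sigma=(1+i)s$, and the substitution $y=s^{1/2}x$ gives (3).
\end{proof}

\section{Upper bounds}\label{s:upper}

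\subsection{Compactness}

The following lemma expresses that a strong shear destroys every bounded solution.

\begin{lemma}\label{lem:compact}
Let $X$ be an open interval or $[0,\infty)$. Suppose that on each compact subset of $X$, for large $n$, the $\Co^2$-valued functions $f_n$ solve
\[
f_n''+d_nf_n'=iW_nf_n+g_n,
\]
with $W_n$ real. Suppose that $f_n$, $d_n$, $g_n$ and $W_n-\alpha_n-\xi_nx$ are locally uniformly bounded, for some $\alpha_n,\xi_n\in\R$. If $X=[0,\infty)$, suppose also that $f_n'(0)\cdot\overline{f_n(0)}=0$.

If $|\alpha_n|+|\xi_n|\to\infty$, then $f_n\to0$ locally uniformly. If $\alpha_n$ and $\xi_n$ are bounded, then $(f_n)$ is precompact in $C^1_\loc$.
\end{lemma}

\begin{proof}
Let $\chi$ be a real test function. Testing with $\chi^2\bar f_n$ and taking real parts bounds $f_n$ in $H^1_\loc$. Thus a subsequence converges locally uniformly to some $f$. Testing with $\chi\bar f_n$ and taking imaginary parts gives
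\[
\int\chi\,(\alpha_n+\xi_nx)|f_n|^2=O(1).
\]
If $|\alpha_n|+|\xi_n|\to\infty$, divide by this quantity and pass to the limit. We get $(\alpha+\xi x)|f|^2=0$ for some $(\alpha,\xi)\neq(0,0)$, so $f=0$. In the bounded case, the equation bounds $f_n$ in $H^2_\loc$.
\end{proof}

\begin{proposition}\label{prop:blow}
Let $v_n$ be uniformly bounded solutions of \eqref{eq:main} with $h_n\to0$. Suppose that $(M_n,K_n,\rho_n,\Re\mu_n)\to(M,K,\rho,\ell)$, and that $|v_n(r_n)|\ge c$ at points $r_n\to r_0\in(0,\infty)$. Then
\begin{equation}\label{eq:resonance}
\Im\mu_n+h_n^{-2}\phi_n(r_n)=O(1),\qquad\phi_n'(r_n)=O(h_n).
\end{equation}
In particular $\phi'(r_0)=0$. Moreover, $\cA$ has an eigenvalue with $\Re\zeta=\ell+\rho^2\kappa(r_0)^2$ in one of two settings, along a subsequence:
\begin{enumerate}
\item on $\R$, with $\xi=\lim\phi_n'(r_n)/h_n$;
\item on $[0,\infty)$, where $r_0$ is a wall and $\xi=\pm\lim\phi_n'(r_0)/h_n$.
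\end{enumerate}
\end{proposition}

\begin{proof}
If $\operatorname{dist}(r_n,\partial\cI)/h_n\to\infty$, or if there is no wall, write $r=r_n+h_nx$. Taylor's formula gives, locally uniformly in $x$,
\[
W_n:=\Im\mu_n+h_n^{-2}\phi_n(r)=\alpha_n+\xi_nx+\tfrac12\phi''(r_0)x^2+o(1),
\]
where $\alpha_n=\Im\mu_n+h_n^{-2}\phi_n(r_n)$ and $\xi_n=\phi_n'(r_n)/h_n$. Since $|v_n(r_n)|\geq c$, Lemma \ref{lem:compact} shows that $\alpha_n$ and $\xi_n$ are bounded. It also gives a bounded nonzero limit, which solves $\cA v=\zeta v$.

Otherwise, along a subsequence, $r_0$ is a wall and $r_n-r_0=O(h_n)$. We then write $r=r_0\pm h_nx$ with $x\ge0$ and argue in the same way. The boundary conditions pass to the $C^1_\loc$ limit. As the argument applies to every subsequence, \eqref{eq:resonance} holds for the whole sequence.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:sharp}}\label{s:upperproof}

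Take $h=\eps^{1/3}$. Multiplying the two inequalities in \eqref{eq:max} gives $(\Re\mu+K^2)^2\le2|K|\|Q\|_\infty$. By \eqref{eq:opt},
\[
\Re\mu\le c_\star(2\|Q\|_\infty)^{2/3}=\tfrac34\|Q\|_\infty^{2/3}.
\]

Now consider growing modes with $\eps_n\to0$ and $\Re\mu_n\to\ell>0$. We must show that $\ell\le\gamma_\star$. Normalise so that $\|v_2\|_\infty=|v_2(r_n)|=1$. By \eqref{eq:max},
\begin{equation}\label{eq:apriori}
|K_n|+\|v_1\|_\infty\le C,\qquad|K_nQ(r_n)|\ge c,\qquad|M_n|\le Cr_n.
\end{equation}
As $Q\to0$ at infinity, $r_n$ is bounded. We may thus assume that $r_n\to r_0$ and $(M_n,K_n)\to(M,K)$, with $s=|KQ(r_0)|^{1/2}>0$.

\emph{Step 1: $r_0=0$ is impossible.} Suppose that $r_n\to0$. If $r_n/h\to\infty$, then Lemma \ref{lem:compact} still applies in the variable $x=(r-r_n)/h$, because $M_n^2/r^2$ is locally bounded by \eqref{eq:apriori}. It gives $\phi_n'(r_n)=O(h)$. However,
\[
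\frac{\phi_n'(r_n)}{r_n}=\frac{M_n}{r_n}\Omega'(r_n)+K_nQ(r_n)\to KQ(0)\neq0,
\]
which is a contradiction. Hence $r_n=O(h)$. Since $1\le|m|\le Cr_n/h$, we may assume that $m$ is fixed and that $r_n/h$ has a positive limit.

Apply Lemma \ref{lem:compact} on $(0,\infty)$ in the variable $x=r/h$. As $M_n\to0$ and $\phi_n'(0)=0$, we have $h^{-2}(\phi_n(hx)-\phi_n(0))\to\frac12KQ(0)x^2$ locally uniformly. The limit $v(x)\e^{im\theta}$ is a bounded nonzero solution of
\[
\Delta f-\tfrac i2KQ(0)|x|^2f+\sC(0)f=\zeta f,\qquad\Re\zeta=\ell+K^2,
\]
on $\R^2\setminus\{0\}$, and hence on $\R^2$. The eigenvalues of $\sC(0)$ have real parts $\pm s$. Lemma \ref{lem:scalar}(3) with $d=2$ therefore gives $\Re\zeta\le s-2\cdot\frac s2=0$, contradicting $\ell>0$.

\emph{Step 2: $r_0>0$.} Apply Proposition \ref{prop:blow} and Lemma \ref{lem:model}. In the first setting,
\[
\ell\le(\kappa S)^{1/2}\big(1-\tfrac12|\Theta|^{1/2}\big)-\kappa^2\le\gamma_\bulk.
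\]
In the second, $\phi_n'(r_0)/h=m\Omega'(r_0)+kU'(r_0)$, so $\pm\xi\in G_{r_0}$, and $\ell\le\gamma_\wall(r_0)$. \qed

\subsection{Proof of Theorem \ref{thm:anti}}

Suppose that there are growing modes with $\eps_n\to0$. By Lemma \ref{lem:equiv}, $N=(m^2+k^2)^{1/2}\ge1$. Choose $h=(\eps/N)^{1/4}$, so that $h\to0$ and $M^2+K^2=1$. Then $\kappa\ge c$ on $\cI$, and \eqref{eq:max} bounds both $\Re\mu$ and $\rho$.

Normalise so that $\|v\|_\infty=1$, and apply Proposition \ref{prop:blow} at maximum points of $|v|$. We obtain a point $r_0$ with $\phi'(r_0)=0$, and an eigenvalue of $\cA$ with $\Re\zeta\ge0$. The hypothesis implies $\Omega'U''-\Omega''U'\neq0$, so $\phi''(r_0)\ne0$. Lemma \ref{lem:model} now gives $\Re\zeta<0$ in every case: by (1) if $s=0$, by (2) and $|\Theta|>4$ on the line, and by (3) and $\Lambda_\star<0$ on the half-line. This is a contradiction. \qed

\section{Construction of the growing modes}\label{s:modes}

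From now on $h=\eps^{1/3}$. Norms are those of $L^2(\cI,r\dd r)$ unless we say otherwise.

\subsection{A resolvent bound for arbitrary transport}\label{s:det}

Let $W$ be any real continuous function on $\cI$, and let
\[
P=h^2\Delta_r-\kappa^2-iW+\sC,
\]
with the boundary conditions of \eqref{eq:main}. For $\Re\mu>0$, let $R_1$ and $R_2$ be the inverses of the scalar operator $\mu-h^2\Delta_r+\kappa^2+iW$, with Dirichlet and Neumann conditions respectively. The function $f=R_jg$ satisfies
\begin{equation}\label{eq:energy}
h^2\|f'\|^2+\|\kappa f\|^2+\Re\mu\,\|f\|^2\le|\langle g,f\rangle|.
\end{equation}
If $W$ is unbounded, existence follows by truncating $W$, and uniqueness follows from the energy estimate with a cut-off. The operators $R_j$ are holomorphic in $\mu$. Their adjoints are obtained by replacing $(\mu,W)$ with $(\bar\mu,-W)$.

For a compact interval $J\subset\cI\setminus\{0\}$, write $Q_{\rm in}=Q\one_J$ and $Q_{\rm out}=Q-Q_{\rm in}$. Define
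\[
Z=(1-2iKR_2Q_{\rm out}R_1)^{-1},\qquad T=2iKQ_{\rm in}R_1ZR_2\one_J,\qquad F(\mu)=\det(1-T).
\]

\begin{lemma}\label{lem:det}
Let $\delta>0$, and let $(M,K)$ range over a compact subset of $\{MK\neq0\}$. For every sufficiently large $J$ there are constants $C,\mu_1$, independent of $h\in(0,1]$ and of $W$, for which the following hold in $\{\Re\mu>\delta\}$.
\begin{enumerate}
\item $\|Z\|\le2$ and $\|T\|_{\rm tr}\le C/h$. The function $F$ is holomorphic and $|F|\le\e^{C/h}$.
\item If $\Re\mu\ge\mu_1$, then $\|T\|\le\frac12$, and $\log F=-\sum_{n\geq1}n^{-1}\tr T^n$ satisfies $|\log F|\le C/h$.
\item The zeros of $F$ are eigenvalues of $P$. Elsewhere, $\|v\|\le\e^{C/h}|F(\mu)|^{-1}\|(\mu-P)v\|$ for all $v$ in the domain of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $\|R_j\|\le1/\Re\mu$ and $\|r^{-1}R_1\|\le|M|^{-1}\delta^{-1/2}$. The function $Q$ is bounded near the axis and small near infinity. Hence $\|2KR_2Q_{\rm out}R_1\|\le\frac12$ once $J$ is large.

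For $r\in J$, the Sobolev inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:point}
|R_jg(r)|^2+|R_j^*g(r)|^2\le Ch^{-1}\|g\|^2.
\end{equation}
Thus $\one_JR_1$ and $R_2\one_J$ have Hilbert--Schmidt norm at most $Ch^{-1/2}$. This bounds the trace norm of $T$. Also $\|T\|\le C(\Re\mu)^{-2}$. We now use the standard inequalities \cite[Chapters IV--V]{GK}
\[
|\det(1-T)|\le\e^{\|T\|_{\rm tr}},\qquad|\det(1-T)|\,\|(1-T)^{-1}\|\le\e^{\|T\|_{\rm tr}}.
\]
The first completes the proof of (1), and (2) follows from $|\tr T^n|\le\|T\|^{n-1}\|T\|_{\rm tr}$.

For (3), let $(\mu-P)v=g$, and put $y=Q_{\rm in}v_1$ and $f=2iKv_2+g_1$. The two equations are $v_1=R_1f$ and $v_2=R_2(y+Q_{\rm out}R_1f+g_2)$. They are equivalent to
\[
v_1=R_1f,\qquad f=Z(2iKR_2y+\tilde g),\qquad(1-T)y=Q_{\rm in}R_1Z\tilde g,
\]
where $\tilde g=2iKR_2g_2+g_1$. So a nonzero element of $\ker(1-T)$ yields an eigenfunction. If there is none, then $\|v\|\le C(1+\|(1-T)^{-1}\|)\|g\|$.
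\end{proof}

\begin{proposition}\label{prop:resolvent}
In the setting of Lemma \ref{lem:det}, fix $\mu_*$ with $\Re\mu_*>3\delta$. If $P$ has no eigenvalue in $\{|\mu-\mu_*|<2\delta\}$, then
\[
\|v\|\le\e^{C/h}\|(\mu-P)v\|\qquad\text{for }|\mu-\mu_*|\le\delta,
\]
with $C$ independent of $h$ and $W$.
\end{proposition}

\begin{proof}
The function $\psi=C/h-\log|F|$ is nonnegative and superharmonic in $\{\Re\mu>\delta\}$. It is harmonic in $\{|\mu-\mu_*|<2\delta\}$. We may take $\mu_1$ outside this disc, and then $\psi(\mu_1)\le2C/h$.

Let $\mathbb D=\{|\mu-\mu_*|\le\delta\}$. The minimum principle in $\{\Re\mu>\delta\}\setminus\mathbb D$ gives $\psi(\mu_1)\ge c\min_{\mathbb D}\psi$, where $c>0$ is the harmonic measure of $\partial\mathbb D$ seen from $\mu_1$. Harnack's inequality gives $\max_{\mathbb D}\psi\le9\min_{\mathbb D}\psi$. Hence $|F|\ge\e^{-C/h}$ on $\mathbb D$, with a larger $C$, and Lemma \ref{lem:det}(3) applies.
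\end{proof}

\subsection{From local to global eigenvalues}

Let $r_0\in\cR$, and let $(M_h,K_h)\to(M,K)$ with $\phi'(r_0)=0$ and $\phi''(r_0)\neq0$. In particular $MK\ne0$. We consider two cases.
\begin{itemize}
\item \emph{Bulk:} $r_0$ is interior, $r_h\to r_0$ is the nearby critical point of $\phi_h$, and $x=(r-r_h)/h$. The model $\cA$ is taken on $\R$ with $\xi=0$.
\item \emph{Wall:} $r_h=r_0$ is a wall, $x=\pm(r-r_0)/h\ge0$, and $\pm\phi_h'(r_0)/h\to\xi$. The model $\cA$ is taken on $[0,\infty)$.
\end{itemize}
Let $P_h$ be the operator $P$ with parameters $(M_h,K_h)$ and $W_h=h^{-2}(\phi_h-\phi_h(r_h))$.

\begin{proposition}\label{prop:local}
If $\mu_*$ is an eigenvalue of $\cA-\kappa(r_0)^2$ with $\Re\mu_*>0$, then $P_h$ has eigenvalues converging to $\mu_*$ as $h\to0$.
\end{proposition}

\begin{proof}
Choose $l>0$ so small that $|\phi_h''|\ge c$ on $I_0=\cI\cap[r_0-l,r_0+l]$ for small $h$, and so that $I_0$ contains neither the axis nor any wall other than $r_0$. Let $P_h^0$ be the restriction of $P_h$ to $I_0$, with Dirichlet conditions at the new endpoints. In this proof we work in $L^2(\mathrm dx)$, whose norm on $I_0$ is uniformly comparable to a multiple of the original one.

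On $I_0$ we have $\sgn(\phi''(r_0))W_h\ge cx^2-C$. Test $(\mu-P_h^0)f$ with $\e^{2ax^2}\bar f$, and add the real part to $\sgn(\phi''(r_0))$ times the imaginary part. For bounded $\mu$ and all small $a\ge0$, this gives
\begin{equation}\label{eq:agmon}
\int\e^{2ax^2}\big(|f'|^2+x^2|f|^2\big)\dd x\le C\int\e^{2ax^2}\big(|f|^2+|(\mu-P_h^0)f|^2\big)\dd x.
\end{equation}
The same coercivity, with $a=0$, shows that $\cA$ has compact resolvent on $L^2$. Its bounded eigenfunctions lie in $L^2$, by the proof of Lemma \ref{lem:scalar}(2). Fix a small $\delta<\frac13\Re\mu_*$ such that $\cA-\kappa(r_0)^2$ has no eigenvalue on the circle $|\mu-\mu_*|=\delta$.

\emph{Step 1: for small $h$, $P_h^0$ has an eigenvalue $\mu_h$ inside this circle.} The resolvent of $P_h^0$ is uniformly bounded on the circle. Otherwise there are $f_h$ of norm one and points $\mu$ on the circle with $(\mu-P_h^0)f_h\to0$. By \eqref{eq:agmon} with $a=0$, a subsequence converges in $L^2$, and its limit is an eigenfunction of $\cA-\kappa(r_0)^2$ with eigenvalue on the circle.

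If $P_h^0$ had no eigenvalue inside the circle, the maximum principle would bound $(\mu_*-P_h^0)^{-1}$ by the same constant. Let $f_*$ be an eigenfunction for $\mu_*$, and let $\chi_R$ be a cut-off at scale $R$. Then $(\mu_*-P_h^0)\chi_Rf_*\to0$ as first $h\to0$ and then $R\to\infty$, which is a contradiction.

\emph{Step 2: transfer to $P_h$.} Let $f_h$ be a normalised eigenfunction for $\mu_h$. Use \eqref{eq:agmon} with a fixed $a>0$, and absorb the part of the right-hand side where $x^2>2C$. This gives $\int\e^{2ax^2}(|f_h'|^2+|f_h|^2)\dd x\le C$.

Let $\chi(r)$ be a cut-off supported in $\{|r-r_0|<l\}$ and equal to $1$ on $\{|r-r_0|\le l/2\}$. On the support of $\chi'$ we have $|x|\ge c/h$, so
\[
\|(\mu_h-P_h)\chi f_h\|\le\e^{-c/h^2}\|\chi f_h\|.
\]
By Proposition \ref{prop:resolvent}, $P_h$ has an eigenvalue within $2\delta$ of $\mu_*$ for all small $h$. Since $\delta$ can be taken arbitrarily small, the claim follows.
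\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
We have $\phi''(r_0)=KQ\Theta\neq0$. By Lemma \ref{lem:scalar}(3), $\mu_j$ is an eigenvalue of $\cA-\kappa(r_0)^2$ on $\R$. Its eigenspace is spanned by the profile in the statement, since the branch $-\sigma$ has only eigenvalues with negative real part. Proposition \ref{prop:local} and Lemma \ref{lem:equiv} give the growing mode.

For the profile, normalise so that $\|v\|_\infty=1$. By \eqref{eq:sub} and the maximum principle, there is a fixed compact interval $J\subset\cI\setminus\{0\}$ such that the supremum of $|v|$ outside $J$ is at most $C\max_{\partial J}|v|$. We may take $r_0$ in the interior of $J$.

Suppose that $|v(r_h')|\ge c$ at points $r_h'\in J$. Then \eqref{eq:resonance} gives $\phi_h(r_h')-\phi_h(r_h)=O(h^2)$ and $\phi_h'(r_h')=O(h)$. The extra hypothesis forces $r_h'\to r_0$, and then $\phi''(r_0)\neq0$ gives $r_h'-r_h=O(h)$. Thus $v$ is uniformly small where $|x|$ is large and $h$ is small. By Lemma \ref{lem:compact}, every subsequence has a further subsequence converging locally uniformly in $x$ to a multiple of the profile. This multiple has supremum norm one, and the claim follows.
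\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:sharp}}

Let $r_0\in\cR$ be interior with $\Theta(r_0)\ne0$. For $(M,K)$ on the line $\phi'(r_0)=0$, Lemma \ref{lem:model} gives
\[
\Re\mu_0=(\kappa S)^{1/2}\big(1-\tfrac12|\Theta|^{1/2}\big)-\kappa^2.
\]
Choose $\kappa$ optimally in \eqref{eq:opt}, and apply Theorem \ref{thm:modes} with $(m,k)=(\lfloor M/h\rfloor,\lfloor K/h\rfloor)$. We obtain
\begin{equation}\label{eq:lower}
\liminf_{\eps\to0}\eps^{-1/3}\gamma_\eps\ge c_\star S(r_0)^{2/3}\big(1-\tfrac12|\Theta(r_0)|^{1/2}\big)_+^{4/3}.
\end{equation}
By continuity, \eqref{eq:lower} holds on the closure of $\{\Theta\ne0\}$ in $\cR$. Under the proviso of the theorem, this closure is all of $\cR$. In the infinite cylinder, the remaining points are covered by Proposition \ref{prop:flat} below and continuity. In both cases the lower limit is at least $\gamma_\bulk$.

Now let $w\in\cR$ be a wall. If $\Theta(w)=0$, then $\gamma_\wall(w)\le\gamma_\bulk$, because $\Lambda\le1$. Suppose then that $\Theta(w)\ne0$, and fix $\kappa>0$ and $\xi\in G_w$. Choose $(M,K)$ with $\phi'(w)=0$, $KQ(w)>0$ and $\kappa(w)=\kappa$. We need $(m,k)\in\Z\times\K$ with
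\[
h(m,k)\to(M,K),\qquad\pm\big(m\Omega'(w)+kU'(w)\big)\to\xi.
\]
If $\K=\R$, take $m=\lfloor M/h\rfloor$ and solve for $k$. If $\K=\Z$, the translation by $\Omega'(w)$ is minimal on the compact group $G_w/U'(w)\Z$. So for each $\delta>0$, the integers $m$ for which some $k$ achieves the second limit to within $\delta$ have bounded gaps. A diagonal choice gives the required sequence.

Let $\zeta$ be an eigenvalue of $\cW_{\eta,\Theta}$ with $\eta=\xi(\kappa S)^{-3/4}$, and suppose that $\mu_*=(\kappa S)^{1/2}\zeta-\kappa^2$ has positive real part. Lemma \ref{lem:model}(3) and Proposition \ref{prop:local} give growing modes with $\eps^{-1/3}\Re\lambda\to\Re\mu_*$. Hence the lower limit is at least $\gamma_\wall(w)$. \qed

\section{Flows of constant pitch}\label{s:pitch}

\subsection{The infinite cylinder}

\begin{proposition}\label{prop:flat}
Let $\K=\R$, and suppose that the pitch is constant on an open interval $J_0\subset\cR$. Then $\liminf_{\eps\to0}\eps^{-1/3}\gamma_\eps\ge c_\star S(r_*)^{2/3}$ for every $r_*\in J_0$.
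\end{proposition}

\begin{proof}
For $(M,K)$ such that $\phi$ is constant on $J_0$, put
\[
\sigma(r)=\sqrt{2iKQ(r)},\qquad V(r)=\sigma(r)-\kappa(r)^2.
\]
By \eqref{eq:opt} we can choose $(M,K)$, with $MK\ne0$, so that $\Re V(r_*)=c_\star S(r_*)^{2/3}$. Suppose that the claim fails. Then there are numbers $0<\gamma_1<\gamma_2<\Re V(r_*)$ and a sequence $h\to0$ along which $\gamma_\eps\le\gamma_1h$.

Take $J$, containing $r_*$ in its interior, from Lemma \ref{lem:det} with $\delta=\gamma_1$. Enlarge $\mu_1$ so that $\mu_1\ge2+2\sup|\sigma|$. By Sard's theorem we may move $r_*$ slightly, keeping $\Re V(r_*)>\gamma_2$, so that $U(r_*)$ is a regular value of $U|_J$.

For $\tau\in\R$, choose
\[
M_h=h\lfloor M/h\rfloor,\qquad K_h=\frac{M_h}MK+h^2\tau.
\]
This is the only place where we use $\K=\R$. Up to an additive constant, the transport term $h^{-2}\phi_h$ equals
\[
W_h=h^{-2}\frac{M_h}M\big(\phi-\phi(r_*)\big)+\tau U.
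\]
By Lemma \ref{lem:equiv}, the corresponding determinant $F_h$ has no zeros in $\{\Re\mu>\gamma_1\}$. Let $E=\{r\in J:\phi(r)=\phi(r_*)\}$, a set that contains a neighbourhood of $r_*$.

\emph{Step 1: the limit of the determinant.} Fix $\tau$ and $\mu$ with $\Re\mu\geq\mu_1$, and put $\zeta(r)=\mu+\kappa(r)^2+i\tau U(r)$. We claim that, for $n\geq1$,
\begin{equation}\label{eq:trace}
h\tr T^n\to\frac1{2\pi}\int_E\int_\R\frac{\sigma(r)^{2n}}{(\omega^2+\zeta(r))^{2n}}\dd\omega\dd r.
\end{equation}
Write $T^n=2iK_hQ_{\rm in}R_1Y_nR_2\one_J$, where $Y_n=Z(2iK_hR_2Q_{\rm in}R_1Z)^{n-1}$. Let $\delta_r$ be the Dirac mass at $r$ relative to the measure $r\dd r$. Then
\begin{equation}\label{eq:kernel}
h\tr T^n=\int_J2iK_hQ(r)\,hr\,\langle Y_nR_2\delta_r,R_1^*\delta_r\rangle\dd r,
\end{equation}
and the integrand is bounded by \eqref{eq:point}.

Fix $r$ in the interior of $J$. Embed $L^2(\cI,r\dd r)$ isometrically in $L^2(\R)$ by $f\mapsto(h(r+hx))^{1/2}f(r+hx)$, extended by zero. This sends $(hr)^{1/2}\delta_r$ to the Dirac mass $\delta_0$. Let $g$ be $\delta_0$ or a compactly supported $L^2$ function. The energy estimate with the weight $\e^{|x|}$, which is available because $\Re\mu\ge2$, bounds $R_jg$ in $H^1_\loc$ and $\e^{|x|}R_jg$ in $L^2$. Hence these functions are precompact in $L^2(\R)$.

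If $r\notin E$, then $|W_h(r)|\to\infty$. The imaginary-part argument of Lemma \ref{lem:compact}, which needs only the $H^1_\loc$ bound, then shows that $R_jg\to0$. At all but countably many $r\in E$ we have $\phi'(r)=\phi''(r)=0$. There $W_h(r+hx)\to\tau U(r)$ locally uniformly, and so $R_jg\to(\zeta(r)-\partial_x^2)^{-1}g$. The adjoints behave in the same way.

Moreover, $Q_{\rm in}\to Q(r)$ and $Q_{\rm out}\to0$ strongly, and so $Z\to1$ strongly. Passing to the limit in \eqref{eq:kernel} by dominated convergence, and using Plancherel's theorem, we obtain \eqref{eq:trace}.

Since $h|\tr T^n|\le C2^{-n}$, we may sum over $n$:
\[
h\log F_h(\mu)\to\Phi_\tau(\mu):=\frac1{2\pi}\int_E\int_\R\log\Big(1-\frac{\sigma^2}{(\omega^2+\zeta)^2}\Big)\dd\omega\dd r.
\]
Differentiating in $\mu$ and integrating in $\omega$ gives
\begin{equation}\label{eq:Phi}
2\Phi_\tau'(\mu)=\int_E\Big[(\zeta-\sigma)^{-1/2}+(\zeta+\sigma)^{-1/2}-2\zeta^{-1/2}\Big]\dd r.
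\end{equation}

\emph{Step 2: analytic continuation.} As $F_h$ has no zeros, $h\log F_h$ extends holomorphically to $\{\Re\mu>\gamma_1\}$. By Lemma \ref{lem:det}, its real part is at most $C$ there, and its modulus is at most $C$ for $\Re\mu\ge\mu_1$. These constants do not depend on $\tau$, once $h$ is small. By the Borel--Carath\'eodory inequality, $h\log F_h$ and its derivative are bounded on $\{\Re\mu\ge\gamma_2\}$, and they are locally bounded on $\{\Re\mu>\gamma_1\}$. By Vitali's theorem, $\Phi_\tau$ extends to $\{\Re\mu>\gamma_1\}$ with the same bounds.

The last two terms in \eqref{eq:Phi} are holomorphic and bounded in this half-plane. Therefore
\[
\Psi_\tau(\mu)=\int_E\big(\mu-V(r)+i\tau U(r)\big)^{-1/2}\dd r
\]
extends from $\{\Re\mu\ge\mu_1\}$ to $\{\Re\mu>\gamma_1\}$. The extension satisfies $|\Psi_\tau|\le C$ on $\{\Re\mu\ge\gamma_2\}$, uniformly in $\tau$.

\emph{Step 3: Laplace inversion.} Let $L=2+\max_J|\Im V-\tau U|$, so that $L\le C(1+|\tau|)$. The integral defining $\Psi_\tau$ is holomorphic and bounded by $|E|$ on $\{|\Im\mu|>L-1\}$, and it agrees with the extension where both are defined. Let $\mathcal C$ be the positively oriented boundary of the half-strip $\{\Re\mu<\mu_1,\ |\Im\mu|<L\}$. Hankel's formula gives
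\[
\frac1{\sqrt{\pi t}}\int_E\e^{t(V-i\tau U)}\dd r=\frac1{2\pi i}\int_{\mathcal C}\e^{t\mu}\Psi_\tau(\mu)\dd\mu.
\]
Move the vertical side of $\mathcal C$ to $\Re\mu=\gamma_2$. For $t\ge1$, the right-hand side is then at most $C(1+|\tau|)\e^{\gamma_2t}$. Writing $\xi=t\tau$, we get
\begin{equation}\label{eq:fourier}
\left|\int_E\e^{tV(r)-i\xi U(r)}\dd r\right|\le C(t+|\xi|)\e^{\gamma_2t}\qquad\text{for all }t\ge1,\ \xi\in\R.
\end{equation}

\emph{Step 4: Fourier inversion.} Let $\chi\in C_c^\infty(\R)$ be nonnegative with $\chi(0)>0$. Expanding $\chi$ as a Fourier integral and using \eqref{eq:fourier}, we find
\begin{equation}\label{eq:bump}
\left|\int_E\e^{tV(r)}\chi\big(t^2(U(r)-U(r_*))\big)\dd r\right|\le Ct^2\e^{\gamma_2t}.
\end{equation}
The value $U(r_*)$ has finitely many preimages $r_1,\dots,r_N$ in $J$. Near each of them $U'\ne0$, so $V$ is $C^1$. For large $t$, every point in the support of the integrand lies within $Ct^{-2}$ of some $r_i$, and there $tV(r)=tV(r_i)+O(1/t)$.

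By Dirichlet's simultaneous approximation theorem, we can let $t\to\infty$ so that $\e^{it\Im V(r_i)}\to1$ for every $i$. The real part of the integrand is then nonnegative. A neighbourhood of $r_*$ contributes at least $ct^{-2}\e^{t\Re V(r_*)}$ to it. Since $\Re V(r_*)>\gamma_2$, this contradicts \eqref{eq:bump}.
\end{proof}

\subsection{The periodic cylinder: proof of Proposition \ref{prop:gauss}}

Here $Q=-2\e^{-r^2}$, $\Theta\equiv0$ and $\gamma_\star=\gamma_\bulk>0$. Suppose that there are growing modes with $\eps_n\to0$ and $\Re\mu_n\to\gamma_\star$.

\emph{Step 1: the transport term vanishes.} By Section \ref{s:upperproof}, we may assume that $r_n\to r_0>0$ and $(M_n,K_n)\to(M,K)$, with $K\ne0$. Since $\phi'(r_0)=0$, we have $M=-K$ and $\phi\equiv0$. After diagonalising $\sC(r_0)$, Proposition \ref{prop:blow} gives a bounded nonzero solution of
\[
f''-i\xi xf=\zeta f,\qquad\xi=\lim\,(m+k)U'(r_n).
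\]
If $\xi\ne0$, the Fourier transform of $f$ would be a nonzero multiple of $\exp((\omega^3/3+\zeta\omega)/\xi)$, which is not tempered. Hence $\xi=0$. As $m+k$ is an integer, $m+k=0$ for large $n$. By complex conjugation we may assume that $K<0$.

\emph{Step 2: complex dilation.} We use the argument of Aguilar and Combes \cite{AC}. For fixed $n$ and complex $\vartheta$ near $0$, consider
\[
P_\vartheta=\e^{-2i\vartheta}\big(h^2\Delta_r-K_n^2r^{-2}\big)-K_n^2+\sC(\e^{i\vartheta}r),\qquad|\Re\vartheta|<\pi/4.
\]
This is a holomorphic family with a fixed domain, and $\mu_n$ is an eigenvalue of $P_0$. The term $Q_\vartheta=Q(\e^{i\vartheta}r)$ is relatively compact, and without it the operator is triangular with spectrum in $\{\Re\mu<0\}$. So the spectrum in $\{\Re\mu>0\}$ is discrete. Imaginary shifts of $\vartheta$ are unitary dilations, so by analyticity this part of the spectrum does not depend on $\vartheta$. Hence $P_\vartheta v=\mu_nv$ has a nonzero solution for every real $\vartheta$ with $|\vartheta|<\pi/4$.

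For $\delta>0$, let $\Sigma=\operatorname{diag}(|Q_\vartheta|+\delta,\,2|K_n|)$. We have
\[
\big|2iK_n|Q_\vartheta|+2|K_n|\overline{Q_\vartheta}\big|=2\sqrt{2|K_nQ_\vartheta|}\,\big|\Re\sqrt{2iK_nQ_\vartheta}\big|,
\]
and $\Sigma v\cdot\bar v\ge2\sqrt{2|K_n|(|Q_\vartheta|+\delta)}\,|v_1||v_2|$. It follows that, pointwise,
\[
\Re\big(\Sigma\,\sC(\e^{i\vartheta}r)v\cdot\bar v\big)\le\Big(\big|\Re\sqrt{2iK_nQ_\vartheta}\big|+C\delta^{1/2}\Big)\Sigma v\cdot\bar v.
\]
Test the equation with $\Sigma\bar v$. Since $|\Sigma'|\le C_\delta\Sigma$ and $\cos2\vartheta>0$, the term $\e^{-2i\vartheta}h^2\Delta_r$ contributes at most $C_{\delta,\vartheta}h^2\langle\Sigma v,v\rangle$ to the real part. Letting $n\to\infty$ and then $\delta\to0$, we obtain $\gamma_\star\le\sup_rE_\vartheta(r)$, where
\[
E_\vartheta(r)=2|K|^{1/2}\e^{-\frac12r^2\cos2\vartheta}\Big|\cos\Big(\frac\pi4-\frac{r^2}2\sin2\vartheta\Big)\Big|-K^2\Big(1+\frac{\cos2\vartheta}{r^2}\Big).
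\]

Now $E_0=(\kappa S)^{1/2}-\kappa^2\le\gamma_\star$, and $\partial_\vartheta E_\vartheta|_{\vartheta=0}=(2|K|)^{1/2}r^2\e^{-r^2/2}>0$. For small $|\vartheta|$, $E_\vartheta$ is negative outside a fixed compact subset of $(0,\infty)$. Hence $\sup_rE_\vartheta<\gamma_\star$ for small $\vartheta<0$, which is a contradiction. \qed

\appendix

\section{The wall operator: proof of Proposition \ref{prop:wall}}

If $\cW_{\eta,\Theta}f=\zeta f$ with $f$ bounded, then $|f|''\ge(\Re\zeta-1)|f|$. As in Lemma \ref{lem:scalar}(1), this gives $\Lambda\le1$.

\emph{The strict lower bound.} Let $\Theta\ne0$, and take $\eta=-\Theta y_0$ with $y_0>0$. Up to an imaginary constant, the operator is
\[
\partial_y^2-c_2(|y|-y_0)^2+(1+i)\sgn y,\qquad c_2=i\Theta/2.
\]
Put $\beta=\sqrt2\,c_2^{1/4}$, $\tau=\beta y_0$ and $\alpha=(1+i)c_2^{-1/2}$. Then $\arg\tau=\pm\pi/8$, and $\alpha$ equals $2|\Theta|^{-1/2}$ or $2i|\Theta|^{-1/2}$. Write the spectral parameter as
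\[
\zeta=1+i-\beta^2\big(\nu+\tfrac12\big).
\]
In terms of parabolic cylinder functions, the decaying solutions are $D_\nu(\beta|y|-\tau)$ for $y>0$ and $D_{\nu-\alpha}(\beta|y|-\tau)$ for $y<0$. They can be matched to a $C^1$ function exactly when
\[
E(\nu):=(D_\nu D_{\nu-\alpha})'(-\tau)=0.
\]

We use two facts from \cite[\S\S12.2, 12.8, 12.9]{DLMF}. First, $D_\nu'(t)=\frac t2D_\nu(t)-D_{\nu+1}(t)$. Second, as $\tau\to\infty$ along our ray, locally uniformly in $\nu$,
\[
D_\nu(-\tau)=\tau^{-\nu-1}\e^{\tau^2/4}\Big(\frac{\sqrt{2\pi}}{\Gamma(-\nu)}+O(\tau^{-2})\Big).
\]
Together they give, locally uniformly in $\nu$,
\[
G_\tau(\nu):=-\tau^{2\nu-\alpha+1}\e^{-\tau^2/2}E(\nu)\to\frac{2\pi}{\Gamma(-\nu)\Gamma(\alpha-\nu)}.
\]
The limit has a simple zero at $\nu=0$, with derivative $-2\pi/\Gamma(\alpha)$. By Hurwitz's theorem, $G_\tau$ has a zero $\nu_\tau\to0$, and $\nu_\tau=(1+o(1))\Gamma(\alpha)G_\tau(0)/2\pi$.

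Since $D_0(t)=\e^{-t^2/4}$, we have exactly $G_\tau(0)=\tau^{1-\alpha}\e^{-3\tau^2/4}D_{1-\alpha}(-\tau)$. Therefore
\[
\nu_\tau\sim\frac{\alpha-1}{\sqrt{2\pi}}\,\tau^{-1}\e^{-\tau^2/2}\quad\text{if }\alpha\ne1,\qquad\nu_\tau\sim\frac1{2\pi}\e^{-\tau^2}\quad\text{if }\alpha=1.
\]
As $y_0\to\infty$ we have $|\Im\tau^2|\to\infty$, so in both cases the argument of the leading term winds indefinitely. Choose a large $y_0$ with $\Re(\beta^2\nu_\tau)<0$. Then
\[
\Re\zeta=1-\tfrac12|\Theta|^{1/2}-\Re(\beta^2\nu_\tau)>1-\tfrac12|\Theta|^{1/2}.
\]
For $\Theta=\pm4$ this real part is positive. With $y_0$ fixed, the zero of $E$ persists under small changes of $\Theta$, again by Hurwitz's theorem. Hence $\Lambda_\star>0$ near $\pm4$.

\emph{Large $|\Theta|$.} Suppose that there are eigenvalues with $\Re\zeta_n\ge-1$ for parameters $\eta_n$ and $\Theta_n\to\pm\infty$. In the variable $x=|\Theta_n|^{1/4}y\geq0$, the pair $v_n$ formed by the odd and even parts of the eigenfunction solves
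\[
v_n''=i\big(\alpha_n+\xi_nx\pm\tfrac12x^2\big)v_n+O(|\Theta_n|^{-1/2})v_n,\qquad v_{n,1}(0)=v_{n,2}'(0)=0,
\]
for some real $\alpha_n,\xi_n$. Normalise so that $\|v_n\|_\infty=1$, and choose $x_n$ with $|v_n(x_n)|\ge\frac12$. If $x_n\to\infty$, translate by $x_n$.

Lemma \ref{lem:compact} then yields a bounded nonzero solution of $f''=iWf$, with $W$ a polynomial of degree two. It is defined on the line, or on a half-line with a Dirichlet or Neumann condition. This contradicts Lemma \ref{lem:scalar}(2). Hence $\Lambda_\star(\Theta)\le-1$ for large $|\Theta|$. \qed

\end{document}
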